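\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\newcommand\m{\mathrm{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Area}{\operatorname{Area}}
\begin{document}

\title{On the coefficients of Harnack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterise, for every Newton polygon, the coefficients of the polynomials that define Harnack curves: a real polynomial in two variables is Harnack if and only if all its Graeffe transforms obey a rule of signs.
We also characterise the same polynomials by a maximum property of their partial Mahler measures.
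\end{abstract}

\subjclass[2020]{Primary 14P25; Secondary 11R06, 12D10, 14M25, 26C10, 82B20}
\keywords{Harnack curve, amoeba, rule of signs, Graeffe transform, Mahler measure, dimer model}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sintro}

A recent study \cite{Nis26} by M.~Nisse develops the analogy between polynomials in one variable with real zeroes of one sign and \emph{Harnack polynomials}. The latter are the real Laurent polynomials
$$
f(z,w)=\sum_{i,j}a_{ij}z^iw^j,
$$
without multiple factors and with Newton polygon $\Delta$ of positive area, whose real zero loci are Harnack curves in the sense of G.~Mikhalkin \cite{Mik00}; isolated real double points are allowed, as in \cite{MR01}.
Nisse shows that every such polynomial obeys the \emph{rule of signs}: there exist $s,\eps,\eta\in\{\pm1\}$ for which
\begin{equation}
s\,\eps^i\eta^j(-1)^{ij}a_{ij}\ge0 \qquad\text{for all}\;\; i,j.
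\label{rule}
\end{equation}
Equivalently, $a_\alpha a_\beta\ge0$ whenever $\alpha\equiv\beta\pmod{2\mathbb Z^2}$, and $a_\alpha a_\beta a_\gamma a_\delta\le0$ whenever $\alpha,\beta,\gamma,\delta$ represent the four classes modulo $2\mathbb Z^2$.

The rule is far from being sufficient. In one variable a complete description of the coefficients, by an infinite system of polynomial inequalities, is the theorem of Aissen, Schoenberg, Whitney and Edrei \cite{ASW52,Edr52}.
Its counterparts are found in \cite{Nis26} for polygons of lattice width one, for polygons with a single interior lattice point, and for nonsingular curves in lattice width two.
It is also shown there that, once $\Delta$ has an interior lattice point, no condition along lattice lines can suffice. The case of a general polygon is left open, and we settle it here.

For a finite subgroup $G$ of $(\mathbb C^\times)^2$, the \emph{Graeffe transform}
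$$
f_G(z,w)=\prod_{(\zeta,\xi)\in G}f(\zeta z,\xi w)
$$
is real and involves only $G$-invariant monomials. Their exponents form a lattice $G^\perp$ of index $|G|$ in $\mathbb Z^2$, and we always write $f_G$ in a basis of this lattice.
By the second form of \eqref{rule}, the rule of signs is not affected by the choice of basis, nor by a monomial factor.

\begin{theorem}
\label{th1}
For a real Laurent polynomial $f$ whose Newton polygon has positive area, the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is a Harnack polynomial;
\item[(ii)] $f_G$ obeys the rule of signs for every $G$;
\item[(iii)] $f_G$ obeys the rule of signs for all but finitely many $G$.
\end{itemize}
\end{theorem}

The coefficients of $f_G$ are integer polynomials in those of $f$, so that (ii) is an explicit system of polynomial inequalities in the $a_{ij}$.
We do not assume $f$ to be irreducible, squarefree or nonsingular.

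Our second result is the analytic form of the criterion. For a polynomial $P(w)=c(w-w_1)\dotsb(w-w_n)$ with $c\ne0$ and $|w_1|\le\dots\le|w_n|$, introduce the \emph{partial Mahler measures}
$$
\Lambda_j(P)=|c\,w_{j+1}\dotsb w_n| \qquad\text{for}\;\; 0\le j\le n,
$$
and put $\Lambda_j(P)=0$ if $j>n$ or $P=0$. By Jensen's formula the largest of them is $e^{\m(P)}$, where $\m(P)$ is the mean of $\log|P|$ on the unit circle.
Denote by $f_{M,N}$ the transform defined by
$$
f_{M,N}(z^M,w^N)=\prod_{\zeta^M=1}\,\prod_{\xi^N=1}f(\zeta z,\xi w).
$$
After multiplication by a power of $w$ we may, and always will, assume that $f=f_0(z)+\dots+f_n(z)w^n$ with $f_0f_n\ne0$; here $n\ge1$.
We call $f$ \emph{alternating} if, after any monomial change of variables from $GL_2(\mathbb Z)$ and for any $M\ge1$, there is a sign $\eps$ such that the functions $\Lambda_j(z)=\Lambda_j(f_{M,1}(z,\cdot\,))$ satisfy
\begin{equation}
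\Lambda_j(z)\le\Lambda_j\bigl((-1)^j\eps|z|\bigr) \qquad\text{for all}\;\; z\in\mathbb C^\times \;\;\text{and}\;\; j\ge0.
\label{alt}
\end{equation}
The sign may depend on the variables and on $M$.

\begin{theorem}
\label{th2}
A real Laurent polynomial whose Newton polygon has positive area is Harnack if and only if it is alternating.
\end{theorem}

In Section~\ref{sG} we deduce (ii) from (i), which is a short consequence of known results, and show that (iii) makes $f$ alternating.
The main task is then to prove that an alternating polynomial has at most two zeroes on each torus $|z|=r$, $|w|=\rho$.
There are three obstructions to this: a binomial factor, an arc of zeroes on a torus, and a second pair of zeroes on a generic torus. They are removed in Sections~\ref{s1}--\ref{s3}, one in each section.
In Section~\ref{sfinale} we examine how far the hypotheses of Theorem~\ref{th1} can be relaxed.

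The closest earlier result in the direction from signs to geometry is the theorem of R.~Kenyon, A.~Okounkov and S.~Sheffield \cite{KOS06} that the characteristic polynomial of a dimer model on a bipartite graph in the torus is Harnack.
We borrow from their proof the idea of passing to a large cover in order to bring together the zeroes lying on one torus. In our setting, however, there is no graph behind the polynomial and there are no weights to perturb.
The transforms $f_{N,N}$ are the cyclic resultants used by K.~Purbhoo \cite{Pur08} to approximate amoebas.

\section{Graeffe transforms}
\label{sG}

Let $V\subset(\mathbb C^\times)^2$ be the zero set of $f$ and $\Log(z,w)=(\log|z|,\log|w|)$. By a \emph{fibre} we mean a fibre of $\Log\colon V\to\mathbb R^2$.
The proofs of Theorems~\ref{th1} and~\ref{th2} rely on two results from the literature.

\begin{thmA}[Mikhalkin and Rullg\aa rd \cite{MR01}]
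For a real Laurent polynomial $f$ with $\Area\Delta>0$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is Harnack;
\item[(b)] $f$ has no multiple factors and every fibre has at most two points;
\item[(c)] $\Area\Log(V)=\pi^2\Area\Delta$.
\end{itemize}
\end{thmA}

The statement in \cite{MR01} is for complex polynomials and allows any real structure $(z,w)\mapsto(t_1\bar z,t_2\bar w)$ with $|t_1|=|t_2|=1$.
For real $f$ this structure is the usual conjugation, because both involutions interchange the two points of a regular fibre; see also \cite[Corollary~14.1]{Nis26}.
Condition (c) excludes multiple factors, since the bound $\Area\Log(V)\le\pi^2\Area\Delta$ of \cite{PR04} applies to the squarefree part of~$f$.

\begin{thmB}[{Nisse \cite[Theorem~3.2]{Nis26}}]
Every Harnack polynomial, singular or not, obeys the rule of signs~\eqref{rule}.
\end{thmB}

This is derived in \cite{Nis26} from the sign formula for dimer models \cite{KOS06} and the realisation of Harnack curves by such models \cite{KO06,BCT23}.

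The zero set of $f_G$ is the image of $V$ in the quotient torus $(\mathbb C^\times)^2/G$. Its image under $\Log$ is therefore obtained from $\Log(V)$ by a linear map of determinant $\pm|G|$.
The Newton polygon of $f_G$ is $|G|\Delta$, which has area $|G|\Area\Delta$ with respect to the lattice $G^\perp$.
Thus condition (c) passes from $f$ to $f_G$, and Theorems A and B give the following.

\begin{proposition}
\label{prop1}
If $f$ is Harnack then every $f_G$ obeys the rule of signs.
\end{proposition}

To go in the opposite direction we use Graeffe's classical way of reading the moduli of zeroes from coefficients.

\begin{lemma}
\label{lem1}
For $P\in\mathbb C[w]$ of degree at most $n$, write $\prod_{\xi^N=1}P(\xi w)=\sum_jc_{j,N}w^{jN}$. Then
$$
|c_{j,N}|\le2^n\Lambda_j(P)^N \qquad\text{for all}\;\; j \;\;\text{and}\;\; N.
$$
Given finitely many polynomials $P$, there are arbitrarily large $N$ such that
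$$
|c_{j,N}|\ge\tfrac12\Lambda_j(P)^N
$$
for all these polynomials and all $j$.
\end{lemma}

\begin{proof}
Both sides vanish if $P=0$ or $j>\deg P$. Otherwise we may take $n=\deg P$, and then
$$
c_{j,N}=\pm\sum_{|I|=n-j}\lambda_I^N, \qquad\text{where}\quad \lambda_I=c\prod_{i\in I}w_i
$$
and $I$ runs over subsets of $\{1,\dots,n\}$. The largest $|\lambda_I|$ is $\Lambda_j(P)$, which gives the upper bound.
By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large $N$ for which all the nonzero $\lambda_I^N$ have arguments in $[-\pi/3,\pi/3]$. Taking real parts gives the lower bound.
\end{proof}

Fix $M$ and write
$$
f_{M,N}(z,w)=\sum_{j=0}^{Mn}R_{j,N}(z)w^j.
$$
For each $z\in\mathbb C^\times$, the values $R_{j,N}(z)$ are the numbers $c_{j,N}$ attached to $P=f_{M,1}(z,\cdot\,)$.

\begin{proposition}
\label{prop2}
If $f_G$ obeys the rule of signs for all but finitely many $G$, then $f$ is alternating.
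\end{proposition}

\begin{proof}
The hypothesis is invariant under $GL_2(\mathbb Z)$, so it is enough to verify \eqref{alt} in the given variables.
Suppose that, for some $M$, it fails for both signs. Then for each $\eps\in\{\pm1\}$ there are $z_\eps$ and $j=j_\eps$ with
\begin{equation}
\Lambda_j(z_\eps)>\Lambda_j\bigl((-1)^j\eps|z_\eps|\bigr).
\label{fail}
\end{equation}
Take a large $N$ supplied by Lemma~\ref{lem1} for the two polynomials $f_{M,1}(z_\eps,\cdot\,)$.
The polynomial $f_{M,N}$ satisfies \eqref{rule} with some $s,\eps,\eta$. For this $\eps$, for $j=j_\eps$ and $r=|z_\eps|$, all the nonzero terms of $R_{j,N}((-1)^j\eps r)$ have the same sign. Hence
$$
\tfrac12\Lambda_j(z_\eps)^N\le|R_{j,N}(z_\eps)|\le\bigl|R_{j,N}\bigl((-1)^j\eps r\bigr)\bigr|\le2^{Mn}\Lambda_j\bigl((-1)^j\eps r\bigr)^N.
$$
For $N$ large this contradicts \eqref{fail}, whichever of the two signs occurs.
\end{proof}

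\section{The first obstruction}
\label{s1}

In Sections~\ref{s1}--\ref{s3} the polynomial $f$ is real and alternating, with $\Area\Delta>0$.
These properties are invariant under $GL_2(\mathbb Z)$ by definition. They are also invariant under the substitutions $f(z,w)\mapsto f(rz,\rho w)$ with $r,\rho>0$, which replace $\Lambda_j(z)$ by $\rho^j\Lambda_j(r^Mz)$.
In particular, any fibre can be moved to the unit torus $|z|=|w|=1$.

\begin{proposition}
\label{prop3}
The polynomial $f$ has no factor $z^pw^q-a$ with $p,q$ coprime and $a\in\mathbb C^\times$.
\end{proposition}

\begin{proof}
Otherwise we may assume that $z-a$ divides $f$ and $|a|=1$. Let $d$ be the difference between the largest and the smallest exponents of $z$ in $f$, and choose $M$ such that
$$
\kappa=2^d|1-a^M|<1.
$$
With $\eps$ as in \eqref{alt}, take $j\in\{0,1\}$ for which $(-1)^j\eps=1$. Then $\Lambda_j(z)\le\Lambda_j(1)$ on the unit circle.
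Since $\Lambda_j(z)>0$ for all but finitely many $z$, we have $\Lambda_j(1)>0$.

Let $N$ be supplied by Lemma~\ref{lem1} for $f_{M,1}(1,\cdot\,)$, and put $R=R_{j,N}$. This Laurent polynomial is nonzero and has at most $Nd$ zeroes in $\mathbb C^\times$.
It is divisible by $(z-a^M)^N$, because $f_{M,N}$ is. Using $|1-b|\le2\max\{1,|b|\}$ for each of the remaining zeroes $b$, we obtain
$$
\tfrac12\Lambda_j(1)^N\le|R(1)|\le\kappa^Ne^{\m(R)}\le\kappa^N\max_{|z|=1}|R(z)|\le2^{Mn}\kappa^N\Lambda_j(1)^N.
$$
This is impossible for large $N$.
\end{proof}

\section{The second obstruction}
\label{s2}

Here we look at the full Mahler measures
$$
U_M(z)=\m(f_{M,1}(z,\cdot\,))=\sum_{u^M=z}U_1(u), \qquad |z|=1.
$$
By Proposition~\ref{prop3}, the polynomial $f(z,\cdot\,)$ is nonzero for every $z\in\mathbb C^\times$. The Mahler measure is continuous on nonzero polynomials of bounded degree, hence the functions $U_M$ are continuous.
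The mean of $U_1$ on the circle is the two-variate Mahler measure $\m(f)$, and the mean of $U_M$ is $M\m(f)$.

\begin{lemma}
\label{lem2}
Suppose that $V$ contains an arc of the unit torus along which $z$ is not constant. Then $U_M$ is constant for all sufficiently large $M$.
\end{lemma}

\begin{proof}
There is $M_0$ such that, for $M\ge M_0$, the function $z^M$ maps the arc onto the whole unit circle. For such $M$ let $z_*$ be a point of maximum of $U_M$.
The polynomial $f_{M,1}(z_*,\cdot\,)$ has a zero of modulus~1, so the largest of its partial Mahler measures is attained at two consecutive indices~$j$. For each of the two, \eqref{alt} gives
$$
U_M(z_*)=\log\Lambda_j(z_*)\le\log\Lambda_j\bigl((-1)^j\eps\bigr)\le U_M\bigl((-1)^j\eps\bigr).
$$
Therefore
$$
\max U_M=U_M(1)=U_M(-1) \qquad\text{for all}\;\; M\ge M_0.
$$
It follows that $U_{2M}(1)=U_M(1)+U_M(-1)=2U_M(1)$, and by iteration
$$
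\frac{\max U_M}M=\frac{U_{2^kM}(1)}{2^kM} \qquad\text{for all}\;\; k\ge0.
$$
The right-hand side is a Riemann sum for the mean of $U_1$, and it tends to $\m(f)$ as $k\to\infty$.
Thus the maximum of the continuous function $U_M$ equals its mean.
\end{proof}

\begin{proposition}
\label{prop4}
Every fibre is finite.
\end{proposition}

\begin{proof}
Suppose that the fibre on the unit torus is infinite. Being a real algebraic set, it contains a regular real analytic arc, which we view in the coordinates $(\arg z,\arg w)$.

If the arc is straight, then $f(z_0e^{i\alpha t},w_0e^{i\beta t})$ vanishes identically in $t$ for some real $(\alpha,\beta)\ne(0,0)$.
When $\alpha$ and $\beta$ are linearly independent over $\mathbb Q$, this forces $f=0$.
When they are dependent, $f$ vanishes on a coset of a one-dimensional subtorus, contrary to Proposition~\ref{prop3}.

Hence a part of the arc has nonzero curvature, and at some point of this part the tangent has rational direction. After a change of variables from $GL_2(\mathbb Z)$, the arc near that point is
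$$
z=z_0e^{i\theta(t)}, \quad w=w_0e^{it}, \qquad\text{where}\quad \theta(t)=bt^2+O(t^3), \quad b\in\mathbb R\setminus\{0\}.
$$
By analytic continuation these points belong to $V$ for small complex $t$ as well.
For small real $\tau$ with $b\tau<0$, the equation $\theta(t)=\tau$ has a solution $t=-i\sqrt{|\tau/b|}+O(|\tau|)$. Thus $f(z_0e^{i\tau},\cdot\,)$ has a zero $w(\tau)$, close to $w_0$, with
\begin{equation}
\log|w(\tau)|=\sqrt{|\tau/b|}+O(|\tau|).
\label{cusp}
\end{equation}

Fix $M$ for which $U_M$ is constant, as Lemma~\ref{lem2} allows, and put $z_1=z_0^M$. Choose $\rho>1$ such that $f_{M,1}(z_1,\cdot\,)$ has no zeroes in $1<|w|\le\rho$.
For $z$ close to $z_1$ write $f_{M,1}=AB$, where $A(z,\cdot\,)$ is the monic polynomial that collects the zeroes in $|w|<\rho$. The coefficients of $A$ and $B$ are holomorphic in $z$, and $B(z,\cdot\,)$ has no zeroes in the closed unit disc. By Jensen's formula,
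$$
U_M(z)=\log|B(z,0)|+\sum_{w:\,A(z,w)=0}\log\max\{1,|w|\}.
$$
The first term is smooth. The sum has nonnegative terms, vanishes at $z=z_1$, and includes the quantity \eqref{cusp} at $z=z_1e^{iM\tau}$. Therefore
$$
U_M(z_1e^{iM\tau})-U_M(z_1)\ge\sqrt{|\tau/b|}-O(|\tau|)>0
$$
for small $\tau$ with $b\tau<0$, a contradiction.
\end{proof}

\section{The third obstruction}
\label{s3}

Outside a finite set $S\subset\mathbb C^\times$ the zeroes of $f(z,\cdot\,)$ are locally given by holomorphic nonvanishing functions of~$z$, which do not collide and have constant multiplicities adding up to~$n$. We assign these multiplicities to the corresponding points of~$V$.
Let $E\subset\mathbb R^2$ consist of the lines $\{\log|z|\}\times\mathbb R$ for $z\in S$, together with the critical values of $\Log$ on the part of $V$ over $\mathbb C^\times\setminus S$. By Sard's theorem $E$ has measure zero.

Consider the fibre over a point outside $E$, and move it to the unit torus. Near each of its points $p=(e^{i\theta_p},w_p)$ the curve $V$ is a graph $w=w(z)$, and we put
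$$
y_p(\theta)=\log|w(e^{i\theta})|.
$$
In the local coordinates $(\log|z|,\arg z)$ the Jacobian of $\Log$ at $p$ is $y_p'(\theta_p)$, so this derivative is nonzero.
The conjugate point $\bar p$ lies in the same fibre and has the same multiplicity. Taking $\theta_{\bar p}=-\theta_p$ we have
\begin{equation}
y_{\bar p}(\theta)=y_p(-\theta).
\label{conj}
\end{equation}
In particular, the Jacobians at $p$ and $\bar p$ have opposite signs, hence $\bar p\ne p$.

\begin{lemma}
\label{lem3}
There are $M\ge1$ and a closed annulus $\mathcal A=\{w:\lvert\log|w|\rvert\le h\}$ with the following properties.
The polynomial $f_{M,1}(-1,\cdot\,)$ has no zeroes in $\mathcal A$.
The zeroes of $f_{M,1}(1,\cdot\,)$ in $\mathcal A$ correspond, with multiplicities, to the points $p$ of the fibre. The zero attached to $p$ is the value of the branch through $p$ at $z=e^{i\phi_p}$, where
$$
M\phi_p\in2\pi\mathbb Z, \qquad \phi_{\bar p}=-\phi_p \qquad\text{and}\qquad y_p'(\phi_p)\ne0.
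$$
\end{lemma}

\begin{proof}
The part of $V$ over $|z|=1$ is compact. Choose in it disjoint small arcs $|\theta-\theta_p|\le\omega$ around the points $p$, on which $1/C\le|y_p'|\le C$ for some $C\ge1$.
There is $h_0>0$ such that every point of $V$ with $|z|=1$ and $\lvert\log|w|\rvert\le h_0$ lies on one of these arcs.

Put $\delta=1/(1+C^2)$. By Dirichlet's theorem there are arbitrarily large $M$ for which every $M\theta_p$ is within $\delta$ of $2\pi\mathbb Z$.
Take one with $\delta/M<\omega$ and $h=C\delta/M\le h_0$, and let $\phi_p$ be the multiple of $2\pi/M$ nearest to $\theta_p$. Since $y_p(\theta_p)=0$, we have $|y_p(\phi_p)|\le h$.
Any other multiple $\theta$ of $\pi/M$ on the same arc satisfies $|\theta-\theta_p|\ge(\pi-\delta)/M$, whence
$$
|y_p(\theta)|\ge\frac{\pi-\delta}{CM}>h.
$$
It remains to recall that the zeroes of $f_{M,1}(\pm1,\cdot\,)$ are those of the polynomials $f(z,\cdot\,)$ with $z^M=\pm1$, taken together.
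\end{proof}

\begin{proposition}
\label{prop5}
The fibre over a point outside $E$ has at most two points, counted with multiplicities.
\end{proposition}

\begin{proof}
Suppose that it has at least three, and take $M$ and $\mathcal A$ from Lemma~\ref{lem3}.
Let $w_1,\dots,w_{Mn}$ and $v_1,\dots,v_{Mn}$ be the zeroes of $f_{M,1}(1,\cdot\,)$ and $f_{M,1}(-1,\cdot\,)$, respectively, in nondecreasing order of moduli.
Let $w_k$ be the first zero in $\mathcal A$; then $w_{k+1}$ and $w_{k+2}$ are in $\mathcal A$ too.
By \eqref{conj} the zeroes attached to conjugate points have equal moduli, so we may choose the numbering in such a way that $w_k$ and $w_{k+1}$ are attached to some $p$ and to~$\bar p$.

We first determine the sign $\eps$ in \eqref{alt}. Continue the $w_j$ along their branches to smooth families of zeroes $w_j(t)$ of $f_{M,1}(e^{it},\cdot\,)$, and let $c(t)\ne0$ be the leading coefficient of this polynomial.
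The two smooth positive functions
$$
|c(t)\,w_k(t)|\prod_{j\ge k+2}|w_j(t)| \qquad\text{and}\qquad |c(t)\,w_{k+1}(t)|\prod_{j\ge k+2}|w_j(t)|
$$
do not exceed $\Lambda_k(e^{it})$, and both are equal to $\Lambda_k(1)$ at $t=0$.
If $(-1)^k\eps=1$, then by \eqref{alt} both have a maximum at $t=0$, so the logarithmic derivative of their quotient vanishes there. By \eqref{conj}, however, this derivative is
$$
\frac{\mathrm d}{\mathrm dt}\Bigl(y_p\Bigl(\phi_p+\frac tM\Bigr)-y_p\Bigl(\phi_p-\frac tM\Bigr)\Bigr)\bigg|_{t=0}=\frac{2y_p'(\phi_p)}M\ne0.
$$
Hence $(-1)^k\eps=-1$, and \eqref{alt} yields
$$
\Lambda_k(1)\le\Lambda_k(-1), \qquad \Lambda_{k+1}(1)\ge\Lambda_{k+1}(-1), \qquad \Lambda_{k+2}(1)\le\Lambda_{k+2}(-1).
$$
All six numbers are positive. Since $|w_j|=\Lambda_{j-1}(1)/\Lambda_j(1)$ and $|v_j|=\Lambda_{j-1}(-1)/\Lambda_j(-1)$, we arrive at
$$
|w_{k+1}|\le|v_{k+1}|\le|v_{k+2}|\le|w_{k+2}|.
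$$
This places $v_{k+1}$ in $\mathcal A$, contrary to Lemma~\ref{lem3}.
\end{proof}

\begin{proposition}
\label{prop6}
The polynomial $f$ has no multiple factors, and every fibre has at most two points.
\end{proposition}

\begin{proof}
A multiple irreducible factor of $f$ depends on $w$, by Proposition~\ref{prop3}. It therefore gives a branch $w(z)$ of multiplicity at least~2 over a disc in $\mathbb C^\times\setminus S$.
By Proposition~\ref{prop4}, $|w(z)|$ is not constant along an arc of a circle $|z|=r$. Hence $\Log$ has a regular point on this branch, and the image of the branch contains a point outside~$E$.
The fibre over it contains two conjugate points, each of multiplicity at least~2, which contradicts Proposition~\ref{prop5}.

Now let $x\in\mathbb R^2$ be arbitrary, and let the finite fibre over $x$ have $l$ points. Choose a line $L$ through $x$ that meets $E$ in a set of length zero, and an affine function $\ell$ with zero set~$L$.
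At each point of the fibre parametrise one local branch of $V$ injectively by a small disc, the $l$ discs having disjoint images.
On each disc the function $\ell\circ\Log$ is harmonic and vanishes at the centre, so its zero set contains two arcs that start at the centre and have no other common point.
The map $\Log$ sends each of the $2l$ arcs into $L$, and only the initial point of the arc goes to~$x$. The image of the arc thus covers an initial segment of one of the two rays into which $x$ divides~$L$.
One of the rays receives at least $l$ arcs. A point of this ray which is close to $x$, different from $x$ and outside $E$ has at least $l$ preimages in~$V$. By Proposition~\ref{prop5} we get $l\le2$.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{th1}} and~\textup{\ref{th2}}]
Proposition~\ref{prop1} shows that (i) implies (ii), and (ii) trivially implies (iii). By Proposition~\ref{prop2}, condition (iii) implies that $f$ is alternating.
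Finally, by Proposition~\ref{prop6} an alternating polynomial satisfies condition (b) of Theorem~A, so it is Harnack. The four properties are therefore equivalent.
\end{proof}

\begin{remark}
\label{rem1}
When $f$ is not Harnack, the rule of signs fails by an exponential margin. Indeed, by Theorem~\ref{th2} the inequalities \eqref{fail} then hold in suitable variables and for a suitable~$M$.
Lemma~\ref{lem1} provides $\kappa<1$ and infinitely many $N$ such that, for each sign $\eps$ and for $j=j_\eps$, $r=|z_\eps|$,
$$
\bigl|R_{j,N}\bigl((-1)^j\eps r\bigr)\bigr|<\kappa^N\max_{|z|=r}|R_{j,N}(z)|.
$$
The rule of signs would make the left-hand side equal to the maximum for one of the two signs.
\end{remark}

\section{Sharpness of Theorem~\ref{th1} and further comments}
\label{sfinale}

Let $f$ be the characteristic polynomial of a dimer model, with positive weights, on a bipartite graph in the torus, and suppose that $\Area\Delta>0$.
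Decomposing the Kasteleyn operator into characters of the deck group, as in \cite{KOS06}, identifies $f_G$, up to sign and a monomial factor, with the characteristic polynomial of a finite cover of the graph. All such polynomials obey the rule of signs by \cite[Proposition~3.1]{KOS06}.
Thus the implication from (ii) to (i), whose proof does not use Theorem~B, contains the theorem of Kenyon, Okounkov and Sheffield. It shows that the signs on the covers alone are responsible for the Harnack property.

No finite set of groups $G$ suffices in Theorem~\ref{th1}, even for a fixed polygon. The polynomial
$$
F_c(z,w)=c-z-z^{-1}-w-w^{-1}
$$
obeys the rule of signs for every real $c$. For $G=\{\pm(1,1)\}$, in the variables $u=zw$ and $v=z/w$, its transform is
$$
c^2-4-2(u+u^{-1}+v+v^{-1})-(u+u^{-1})(v+v^{-1}),
$$
and this obeys the rule exactly when $|c|\ge2$. The polynomial $F_4$ comes from the dimer model on the square grid.
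By a theorem of Ibeas Mart\'\i n (see \cite[Lemma~6.1]{Nis26}), every lattice point in the Newton polygon of a dimer model is the height change of a perfect matching.
Hence each $(F_4)_G$ satisfies \eqref{rule} strictly at all lattice points of its Newton polygon.
That polygon does not depend on $c$, so any finite collection of the transforms $(F_c)_G$ still obeys the rule for $c$ slightly smaller than~4.
For these $c$ the polynomial $F_c$ vanishes along a curve in the unit torus, and it is not Harnack.

Nor is it enough to iterate the classical squaring of zeroes, that is, to use only groups whose order is a power of~2.
Take the Harnack polynomial $g=1-z-w$ and $f(z,w)=g(z^3,w^3)$. If $|G|$ is prime to~3, then $f_G$ is obtained from $g_G$ by tripling all the exponents, which preserves the rule of signs.
On the other hand, every nonempty fibre for $f$ has at least nine points.

Theorem~\ref{th1} has no literal analogue in one variable. Every Graeffe transform of
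$$
(1-z)^2(1-z^3)=1-2z+z^2-z^3+2z^4-z^5
$$
is either the same polynomial or $(1-z)^5$. All of them have strictly alternating coefficients, although two of the zeroes are not real.

\medskip
Our argument uses the groups $\mu_M\times\mu_N$ with $N$ much larger than $M$, in all systems of monomial coordinates.
We do not know whether the rule of signs for the single sequence of cyclic resultants $f_{N,N}$ already forces $f$ to be Harnack.

\end{document}
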